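\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,cite,url}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\ee}{\mathbf{e}}

\title{Two Bends Do Not Suffice for Orthogonal Graph Drawing in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Bends Do Not Suffice in High Dimensions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the 2-bend problem for orthogonal graph drawing has a negative
answer in every sufficiently high dimension. The largest $\Delta$ for which all
graphs of maximum degree $\Delta$ have crossing-free orthogonal drawings in
$\mathbb{Z}^d$ with two bends per edge is $\Theta(\sqrt d)$, although $2d$
directions are available at each vertex. We also show that three bends per edge
suffice for maximum degree $2d-1$, that four suffice for maximum degree $2d$,
and that with one bend the degree is bounded independently of~$d$. In
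particular, for every large odd $\Delta$, three bends per edge are necessary
and sufficient in the least possible dimension.
\end{abstract}

\section{Introduction}

An \emph{orthogonal drawing} of a graph in $d$ dimensions places the vertices at
distinct points of $\mathbb{Z}^d$ and routes each edge along grid lines. A route
may not pass through a vertex, and two routes may meet only at a common
endpoint. An edge leaves a vertex in one of the $2d$ directions
$\pm\ee_1,\dots,\pm\ee_d$, called \emph{ports}, and each port of a vertex serves
at most one edge. Thus the degree can be at most $2d$. Once this condition holds
and $d\ge3$, a drawing exists, and the basic question is how often its edges must
bend. We call a drawing \emph{$b$-bend} if no edge has more than $b$ bends. All
our graphs are finite and simple.

In three dimensions, Eades, Symvonis, and Whitesides~\cite{ESW} gave three-bend
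drawings of all graphs of maximum degree six. Whether two bends are enough is the
\emph{2-bend problem}, Problem~46 of the Open Problems Project~\cite{DO}. Two
bends are known to suffice for maximum degree five~\cite{WoodTCS} and for several
6-regular graphs, including $K_7$~\cite{WoodPhD}. Lower bounds for the
three-dimensional problem are studied in~\cite{WoodJGAA}.

Graphs of larger degree require more dimensions. Wood~\cite{WoodCATS,WoodPhD}
investigated drawings in the least possible dimension, $\lceil\Delta/2\rceil$
for maximum degree $\Delta$. He showed that complete graphs need only two bends
per edge there, and that a constant number of bends, at most six, suffices for
all graphs. (We quote these two results from memory; no proof below depends on
them.) This left the 2-bend problem open in every dimension $d\ge3$. We know of
no earlier proof that any simple graph needs a third bend in any such dimension,
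and of no general upper bound below five bends for $d\ge4$. Higher-dimensional
drawings have also been studied with vertices in general
position~\cite{FKV,WoodGD}, but in that model every edge has at least $d-1$ bends.

Let $\Delta_b(d)$ be the largest $\Delta$ such that every graph of maximum degree
at most $\Delta$ has a $b$-bend drawing in $d$ dimensions. The 2-bend problem asks
whether $\Delta_2(d)=2d$. For $d\ge3$ we show:
\begin{itemize}
\item $\Delta_2(d)=\Theta(\sqrt d)$. The 2-bend problem therefore has a negative
answer for all large $d$, and two-bend drawings of graphs of maximum degree
$\Delta$ need $\Theta(\Delta^2)$ dimensions in the worst case.
\item $\Delta_3(d)\ge 2d-1$. Three bends therefore achieve the least possible
dimension when $\Delta$ is odd, and exceed it by at most one when $\Delta$ is even.
\item $\Delta_4(d)=2d$.
\item $\Delta_1(d)=O(1)$.
\end{itemize}
Our negative answer applies for $d\ge 3\cdot10^8$, a threshold that we have not
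tried to optimize. It does not decide the case $d=3$.

Our three- and four-bend constructions adapt the method by which Eppstein,
L\"offler, Mumford, and N\"ollenburg~\cite{ELMN} drew degree-four graphs in the
diamond lattice. They keep all vertices in one plane, take each coordinate from
the order of the vertices along a spanning subgraph of degree two (an idea
from~\cite{DEK}), and remove crossings by lifting different edge classes to
different sides of the plane. In $d$ dimensions a plane has $2d-4$ such sides.
Assigning 2-factors to axes goes back to~\cite{ESW}. Our lower bounds use two
familiar ideas: expanders embed poorly in Hamming-like metrics~\cite{LLR}, and
random sparse graphs have too much entropy to admit simple
layouts~\cite{BMW,Malitz}.

\section{Three-bend drawings of graphs of degree $2d-1$}
\label{sec:three}

The drawings in this section and the next have all their vertices in the plane
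$\Pi$ spanned by $\ee_1$ and $\ee_2$. We call its coordinates $x$ and $y$, and
speak of its columns and rows. The other $2d-4$ ports $\pm\ee_3,\dots,\pm\ee_d$
serve as \emph{colors}. An edge can leave $\Pi$ in the direction of a color,
correct its two coordinates, and return, all with three bends. The difficulty is
to use the four ports that lie within $\Pi$, where there is no room to cross. We
use the $y$-ports only for very short segments, by ordering the rows along a
system of paths. Long segments can then leave the $x$-ports unobstructed.

An edge is \emph{flat} if its route lies in $\Pi$. A \emph{raised} edge has a
color $c$, a positive integer \emph{height} $h$, and a \emph{shadow}, which is an
orthogonal path in $\Pi$ between two points called its \emph{feet}. Each foot
either is an endpoint of the edge or is joined to that endpoint by a segment in
$\Pi$, called a \emph{lead}. The route consists of the leads, a \emph{leg} from
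each foot $a$ to $a+hc$, and the shadow translated by $hc$.

\begin{lemma}\label{lem:lift}
Suppose that the vertices are distinct grid points of $\Pi$, that every edge is
flat or raised, and that the following conditions hold:
\begin{enumerate}
\item[(i)] flat edges and leads contain no vertices except at their own ends, and
meet each other only at common vertices;
\item[(ii)] raised edges of the same color have different heights and no common
foot;
\item[(iii)] if the shadow of an edge $e$ contains a foot of another edge $f$ of
the same color, then $e$ is higher than $f$.
\end{enumerate}
Then the routes form an orthogonal drawing.
\end{lemma}

\begin{proof}
Condition (i) excludes crossings in $\Pi$. Outside $\Pi$, an edge of color $c$
lies in $\{a+tc: a\in\Pi,\ t>0\}$, and these sets are disjoint for different
colors. For two edges of the same color, (ii) keeps their legs apart and their
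translated shadows apart. By (iii), a translated shadow that passes over a foot of
the other edge clears the leg standing there.
\end{proof}

Every graph of maximum degree at most $r$ is a subgraph of an $r$-regular graph:
repeatedly take two copies and join each vertex of degree less than $r$ to its
copy. So it is enough to draw regular graphs. We need two edge-coloring theorems.
A graph of maximum degree at most $r$ has a proper edge coloring with $r+1$
colors~\cite{Vizing}, and it has one with $r$ colors if its vertices of degree $r$
induce a forest~\cite{Fournier}.

\begin{lemma}\label{lem:split}
Let $d\ge4$ and let $G$ be $(2d-1)$-regular. The edges of $G$ can be partitioned
into sets $F$, $W$, and $K$, with $W$ oriented and $W\cup K$ colored by $2d-4$
colors, so that:
\begin{itemize}
\item $F$ is a spanning union of disjoint paths, each with at least one edge;
\item each end of a path of $F$ has two outgoing arcs in $W$, neither of which
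leads to an end, and every other vertex has one outgoing arc;
\item at each vertex, the incident edges of $K$ and the incoming arcs of $W$ all
have different colors.
\end{itemize}
\end{lemma}

\begin{proof}
In a proper edge coloring of $G$ with $2d$ colors, each vertex misses one color.
Two color classes therefore form a spanning subgraph with all degrees one or two.
Delete one edge from each of its cycles, and then add edges of $G$ between ends of
different paths for as long as possible. Call the result $F$. An edge of $G-F$
that joins two ends must join the ends of a single path, so these edges form a
matching $Z$. The graph $H=G-F-Z$ has minimum degree at least $2d-3$, and none of
its edges joins two ends.

Let $Q$ be an edge-maximal spanning union of disjoint paths in $H$, where
single-vertex paths are allowed, and orient each path from a first vertex to a
last vertex. By maximality, no two first vertices are adjacent in $H$. In $H-Q$
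every vertex has degree at least $2d-5$, and every last vertex has degree at least
$2d-4$. Orient $H-Q$ so that in-degree and out-degree differ by at most one at
each vertex; an Euler tour gives such an orientation after a new vertex is joined
to all vertices of odd degree. Every vertex now has at least $d-3\ge1$ outgoing
arcs in $H-Q$, and every last vertex has at least $d-2\ge2$. Each vertex that is
not last also has one outgoing arc in $Q$. We may thus add arcs of $H-Q$ to $Q$ to
obtain a set $W$ with the required out-degrees.

Let $K=G-F-W$, and let $i(v)$ be the in-degree of $v$ in $W$. The degree of $v$ in
$F$ and its out-degree in $W$ add up to three, so its degree in $K$ is
$2d-4-i(v)$. A vertex with $i(v)=0$ is a first vertex of $Q$. Hence the vertices
of degree $2d-4$ induce in $K$ a subgraph of the matching $Z$, and $K$ has a proper
edge coloring with $2d-4$ colors. Exactly $i(v)$ colors are missing at $v$, and we
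give one of them to each incoming arc.
\end{proof}

\begin{theorem}\label{thm:three}
For $d\ge3$, every graph of maximum degree at most $2d-1$ has a three-bend
orthogonal drawing in $d$ dimensions.
\end{theorem}

\begin{proof}
The case $d=3$ is covered by~\cite{ESW}. For $d\ge4$, assume that the graph is
regular and apply Lemma~\ref{lem:split}. List the vertices by traversing the paths
of $F$ one after another, and give them the $y$-coordinates $2,4,6,\dots$ in this
order. Give distinct $x$-coordinates to the vertices that are not ends. Then give
each end a new $x$-coordinate strictly between those of the heads of its two arcs.
Finally, replace the $x$-coordinates by their ranks. We route the edges as follows.
\begin{itemize}
\item An edge $uv$ of $F$, with $y(v)=y(u)+2$, is flat. It has two bends, at
$(x(u),y(u)+1)$ and $(x(v),y(u)+1)$.
\item An arc $u\to v$ of $W$ is raised. A lead runs from $u$ to its \emph{corner}
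$(x(v),y(u))$, and the shadow runs straight from the corner to $v$.
\item An edge $uv$ of $K$ is raised, with feet $u$ and $v$. Its shadow follows the
row of $u$ and then the column of $v$.
\end{itemize}
Each raised edge has three bends. We choose distinct heights, with all of $K$
higher than all of $W$, and check the conditions of Lemma~\ref{lem:lift}.

Apart from its endpoints, each edge of $F$ lies in its own open strip between two
consecutive even rows. Each lead lies in the row of its tail, which contains no
other vertex, and the two leads of an end point in opposite directions. This
proves~(i). Distinct arcs have distinct corners, and no corner is a vertex, so
(ii) follows from the coloring.

For (iii), the shadow of an edge of $K$ contains no vertex except its own
endpoints. Any other foot on it is a corner, and belongs to a lower edge. The
shadow of an arc $u\to v$ lies in the column of $v$. The only feet in that column
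belong to edges of $K$ at $v$ or to arcs into $v$, and these all have different
colors.
\end{proof}

\section{Four-bend drawings of graphs of degree $2d$}

With one more bend, all four ports in $\Pi$ can be used by leads of unit length.
What remains is to order the heights so that no edge is blocked by a leg next to
its destination.

\begin{theorem}\label{thm:four}
For $d\ge3$, every graph of maximum degree at most $2d$ has a four-bend orthogonal
drawing in $d$ dimensions.
\end{theorem}

\begin{proof}
Again we may assume that $d\ge4$ and that the graph is $2d$-regular. By Petersen's
theorem~\cite{Petersen} its edges split into 2-factors. Choose four of them, orient
their cycles, and name them $F_s$ for $s\in\{\pm\ee_1,\pm\ee_2\}$. The remaining
graph $K$ is $(2d-8)$-regular. Color it properly with $2d-7$ colors, and give the
arc of $F_{-\ee_2}$ into each vertex the one among these colors that is missing
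there. Three colors are still unused; assign one to each of the other three factors.

Place the $j$th vertex at $(3j,3j)$, and route $K$ as in Theorem~\ref{thm:three}.
An arc $u\to v$ of $F_s$ has a lead from $u$ to $u+s$. Its shadow starts at $u+s$,
runs perpendicular to $s$, and then runs parallel to $s$ into $v$. Such an arc has
four bends. Choose distinct heights so that $K$ is above all four factors, and so
that within $F_s$ the height of $u\to v$ increases with the inner product
$\langle u,s\rangle$.

Conditions (i) and (ii) of Lemma~\ref{lem:lift} are immediate, and (iii) holds for
the shadows of $K$ as before. Consider an arc $u\to v$ of $F_s$. The first segment
of its shadow lies on a line whose only foot is $u+s$. The second lies on a line
whose only feet are $v$, $v+s$, and $v-s$. No other edge of the same color has a
foot at $v$. The foot $v-s$ belongs to $F_{-s}$, which shares no color with $F_s$.
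The foot $v+s$ belongs to the next arc of $F_s$, and the shadow contains it only
if $\langle u,s\rangle>\langle v,s\rangle$. In that case $u\to v$ is the higher of
the two arcs.
\end{proof}

\section{Two-bend drawings}
\label{sec:two}

Two bends suffice if we can afford a separate axis for each color in a coloring of
the square of the graph. Such colorings were used for angular resolution by
Formann et al.~\cite{Formann}, and placing vertices along the axes follows Wood's
drawings of complete graphs~\cite{WoodPhD}.

\begin{lemma}\label{lem:upper}
Every graph of maximum degree $\Delta$ has a two-bend orthogonal drawing in
$\Delta^2+2$ dimensions.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,n$. Greedily assign colors
$c(v)\in\{1,\dots,\Delta^2+1\}$ so that vertices at distance one or two get
different colors. Using an additional axis $\ee_0$, place $v$ at
$v(\ee_0+\ee_{c(v)})$. Route $uv$ from $u$ by the three displacements
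$v\ee_{c(v)}$, $(v-u)\ee_0$, and $-u\ee_{c(u)}$.

Apart from coordinate $0$, an interior point of this route has exactly two nonzero
coordinates, $c(u)$ and $c(v)$. So it is not a vertex, and it can lie only on
routes of edges $u'v'$ with $c(u')=c(u)$ and $c(v')=c(v)$. If $u'v'$ is another such
edge, then $u,v,u',v'$ are distinct. The first two segments of $uv$ are separated
from the first two of $u'v'$ by coordinate $c(u)$. The last two are separated from
the last two by coordinate $c(v)$. The first segment of either route is separated
from the last segment of the other by coordinate~$0$.
\end{proof}

The main idea of our lower bound is that, for suitable graphs, every two-bend
drawing resembles this one. The proof has three parts:
\begin{itemize}
\item The ends of a two-bend edge differ in at most three coordinates. In an
expander, this forces half of the vertices to have at most one nonzero coordinate,
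outside a bounded set of axes (Lemma~\ref{lem:sparse}).
\item An edge normally leaves a vertex along an axis in which its other end is
nonzero. There are only $O(n)$ exceptions, apart from edges whose ends lie on a
common grid line (Lemma~\ref{lem:ports}).
\item The latter edges form book embeddings, which can capture little of a randomly
placed graph (Lemma~\ref{lem:random}).
\end{itemize}
Together these will give $\Omega(\Delta^2)$ vertices that all need different ports.

Let $k=50000$. For every sufficiently large $n$ there is a $k$-regular graph $X$
on $n$ vertices whose nontrivial adjacency eigenvalues have absolute value at most
$2\sqrt{k-1}+1<k/100$~\cite{Bordenave,Friedman}. Write $\|S\|$ for the number of
edges of $X$ within a vertex set $S$. The expander mixing lemma~\cite{AC} gives
\begin{equation}\label{eq:mix}
\Bigl|\,2\|S\|-\frac{k|S|^2}{n}\,\Bigr|\le\frac{k|S|}{100}
\qquad\text{for every } S .
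\end{equation}

Consider a two-bend drawing of a graph that contains $X$ as a spanning subgraph.
Translate it so that, in each coordinate, zero is a most frequent value among the
vertices. Let $p_i(v)$ be the $i$th coordinate of $v$, and let
$N_i=\{v:p_i(v)\ne0\}$. Axis $i$ is \emph{heavy} if $|N_i|>n/100$, and \emph{light}
otherwise. The \emph{labels} of $v$ are the ports
$\operatorname{sign}(p_i(v))\,\ee_i$, for the light axes $i$ with $v\in N_i$.

\begin{lemma}\label{lem:sparse}
We have $\sum_i|N_i|<7n$. Fewer than $700$ axes are heavy, and fewer than $n/2$
vertices have more than one label.
\end{lemma}

\begin{proof}
Partition $N_i$ according to the value of $p_i$. Each class $S$ has at most $n/2$
vertices, so by~(\ref{eq:mix}) the number of edges of $X$ leaving it is
$k|S|-2\|S\|\ge0.49k|S|$. An edge leaves at most two classes. Thus at least
$0.245k|N_i|$ edges of $X$ have ends that differ in coordinate $i$. Each of the
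$kn/2$ edges is counted for at most three coordinates, so
$\sum_i|N_i|\le1.5n/0.245<7n$. The bound on the number of heavy axes follows.

Let $T$ be the set of vertices with at least two labels. If an edge joins two
vertices of $T$, then both lie in $N_i$ for some light axis $i$, since otherwise
they would differ in at least four coordinates. By~(\ref{eq:mix}),
\[
2\|T\|\le\sum_{i\text{ light}}2\|N_i\|
\le\sum_{i\text{ light}}k|N_i|\Bigl(\frac1{100}+\frac1{100}\Bigr)<0.14kn .
\]
If $|T|\ge n/2$, however, (\ref{eq:mix}) gives $2\|T\|\ge0.245kn$.
\end{proof}

Call an ordered pair $(v,w)$ of adjacent vertices \emph{regular} if the port through
which $vw$ leaves $v$ is a label of $w$, and \emph{irregular} otherwise. An
\emph{arch} is an edge with exactly two bends whose ends differ in only one
coordinate. An arch leaves both its ends in the same direction, and lies in a
half-plane bounded by the line through them.

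\begin{lemma}\label{lem:ports}
There are at most $1428n$ irregular pairs $(v,w)$ for which $vw$ is not an arch.
\end{lemma}

\begin{proof}
Let $vw$ leave $v$ along axis $i$ and leave $w$ along axis $i'$. Each vertex has two
ports on each axis. By Lemma~\ref{lem:sparse}, there are therefore at most $1400n$
pairs with $i$ heavy, at most $14n$ with $v\in N_i$, and at most $14n$ with
$w\in N_{i'}$.

For any other pair, $i$ is light and $p_i(v)=p_{i'}(w)=0$. If the first segment of
the route is the only one parallel to axis $i$, then $p_i(w)$ is nonzero and has the
sign of that segment, so the pair is regular. Otherwise the route has three
segments, the first and last of which are parallel. Then $i'=i$ and
$p_i(v)=p_i(w)=0$, so the edge is an arch.
\end{proof}

We now construct the graph. Fix $d$, and put
\[
q=\lceil\sqrt{8d}\,\rceil,\qquad r=2(q-1),\qquad m=6000 .
\]
The \emph{rook graph} has the cells of a $q\times q$ board as vertices, with two
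cells adjacent when they share a row or column. It is $r$-regular, and since
$q\ge3$, every two of its vertices have a common neighbor. Let $n$ be a large
multiple of $q^2$, and let $P$ consist of $n/q^2$ disjoint rook graphs. Place $m$
copies $P_1,\dots,P_m$ of $P$ on the vertices of $X$, using independent uniformly
random bijections. Our graph $G$ is the union of $X,P_1,\dots,P_m$, with repeated
edges identified.

A matching on a sequence of vertices is \emph{nested} if no two of its edges have
ends that alternate in the sequence.

\begin{lemma}\label{lem:random}
With probability tending to one as $n\to\infty$, both of the following hold.
\begin{enumerate}
\item[(a)] $\sum_{j<j'}|E(P_j)\cap E(P_{j'})|\le n$.
\item[(b)] Take any sequence of $s\ge1$ distinct vertices, any union $M$ of $2d$
nested matchings on it, and any forests $T_j\subseteq M\cap E(P_j)$ for
$j=1,\dots,m$. Then these forests have fewer than $2s$ edges in total.
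\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (a) has expectation $\binom m2\frac{rn}{2}\cdot\frac{r}{n-1}$, which is
bounded as $n$ grows. Markov's inequality gives~(a).

For (b), consider a fixed forest with $t$ edges and $u\le2t$ non-isolated vertices.
These vertices form $u-t$ trees, so they can be embedded in $P$ in at most
$n^{u-t}r^t$ ways. They have $n(n-1)\cdots(n-u+1)\ge(n/3)^u$ equally likely
placements. The probability that the forest lies in $P_j$ is thus at most
$3^u(r/n)^t\le(9r/n)^t$.

If (b) fails, then after deleting edges it fails with a total of exactly $2s$.
There are at most $n^s$ sequences of length $s$. A nested matching is determined by
a word of length $s$ made of left parentheses, right parentheses, and blanks, so
there are at most $3^{2ds}$ choices for $M$. As $M$ has at most $ds$ edges, there are
at most $2^{mds}$ choices for the forests. By independence of the $P_j$, the
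probability of failure is at most
\[
\sum_{s\ge1}n^s\,3^{2ds}\,2^{mds}\Bigl(\frac{9r}{n}\Bigr)^{2s}
=\sum_{s\ge1}\Bigl(\frac{81r^2\,9^d\,2^{md}}{n}\Bigr)^{s},
\]
which tends to zero.
\end{proof}

\begin{theorem}\label{thm:two}
For all $d\ge3$,
\[
\lfloor\sqrt{d-2}\rfloor\le\Delta_2(d)<50000+34000\sqrt d .
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:upper}. For the second, choose $G$ to satisfy
Lemma~\ref{lem:random}. Its maximum degree is at most
$k+mr<50000+34000\sqrt d$. Suppose that it has a two-bend drawing in $d$ dimensions,
translated as above. Say that $w$ is \emph{bad for $j$} if it has a neighbor $v$ in
$P_j$ such that $(v,w)$ is irregular. We count the pairs $(j,w)$ with $w$ bad
for~$j$.

First consider witnesses $(v,w)$ that are not arches. If $vw$ belongs to $\mu$ of
the graphs $P_j$, then $(v,w)$ is a witness for $\mu\le1+\binom\mu2$ pairs. By
Lemma~\ref{lem:ports} and Lemma~\ref{lem:random}(a), these witnesses account for at
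most $1428n+2n$ pairs.

Next consider a grid line $\ell$ containing $s\ge2$ vertices, listed in their order
along $\ell$. The arches with both ends on $\ell$ that leave $\ell$ in one given
direction form a matching, because each vertex has only one port in that direction.
This matching is nested, because its routes are disjoint and lie in a common
half-plane. Let $T_j$ be a spanning forest of the graph formed by those arches on
$\ell$ that belong to $P_j$. These arches touch at most $2|T_j|$ vertices, where
$|T_j|$ counts edges. By Lemma~\ref{lem:random}(b), the arches on $\ell$ account for
fewer than $4s$ pairs. If $\ell$ is parallel to axis $i$, then at most one of its
vertices lies outside $N_i$, so $s\le2|\ell\cap N_i|$. Parallel lines are disjoint,
so the sum of $s$ over all these lines is at most $2\sum_i|N_i|<14n$. Arches thus
account for fewer than $56n$ pairs.

Altogether there are fewer than $1486n<mn/4$ pairs. Hence for some $j$, fewer than
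$n/4$ vertices are bad for $j$. By Lemma~\ref{lem:sparse}, more than $n/4$ vertices
have at most one label and are not bad for $j$. One of the rook graphs of $P_j$
contains more than $q^2/4\ge2d$ of them. Any two of these vertices, $w$ and $w'$,
have a common neighbor $v$ in $P_j$, and both $(v,w)$ and $(v,w')$ are regular. So
the port at $v$ toward $w$ is the unique label of $w$, and the port at $v$ toward
$w'$ is the unique label of $w'$. These two ports differ. We have found more than
$2d$ distinct labels, which is impossible.
\end{proof}

For $d\ge3\cdot10^8$, the upper bound in Theorem~\ref{thm:two} is less than $2d-1$.
Combining this with Theorems~\ref{thm:three} and~\ref{thm:four} gives the following.

\begin{corollary}
Let $d\ge3\cdot10^8$. The least $b$ such that all graphs of maximum degree $2d-1$ have
$b$-bend drawings in $d$ dimensions is exactly three. For maximum degree $2d$, it is
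three or four.
\end{corollary}

\section{One-bend drawings}

With a single bend, no fixed number of dimensions can accommodate all graphs of a
certain constant degree. The reason is that Lemma~\ref{lem:sparse} gives a one-bend
drawing a short description.

\begin{lemma}\label{lem:decode}
A one-bend drawing is determined by the positions of its vertices together with a
table that lists, for each port of each vertex, whether it is used and, if so, the
port at the other end of the edge.
\end{lemma}

\begin{proof}
An edge whose two ports are opposite is straight, and ends at the first vertex on its
ray. For the other edges, fix two perpendicular ports, call them \emph{right} and
\emph{up}, and fix a grid plane parallel to both. The table identifies the set $A$ of
vertices in this plane whose right port leads to an up port, and the set $B$ whose up
port leads to a right port. The edges in question match $A$ with $B$.

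Let $w$ be a leftmost vertex of $B$. If $u\in A$ lies strictly left of $w$, then its
rightward segment reaches the column of $w$. No two such vertices share a row, and the
upward segment from $w$ cannot cross any of their segments. So the partner of $w$ is
the lowest vertex of $A$ strictly above and strictly left of $w$. Remove this pair and
repeat.
\end{proof}

\begin{theorem}
For all $d\ge3$, $\Delta_1(d)<50030$.
\end{theorem}

\begin{proof}
Fix $d$ and let $n$ be large and even. Consider the graphs formed as the union of $X$
and $30$ perfect matchings on its vertices. They have maximum degree at most $50030$.
There are $n^{n/2-o(n)}$ perfect matchings, and a graph with $O(n)$ edges contains only
$2^{O(n)}$ of them. We therefore obtain at least $n^{15n-o(n)}$ distinct labeled graphs.

Suppose that one of them has a one-bend drawing, translated as in
Section~\ref{sec:two}. Every coordinate of a bend is a coordinate of a vertex. We may
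thus renumber the values in each coordinate, preserving their order and fixing zero, so
that they lie in $\{-n,\dots,n\}$. By Lemma~\ref{lem:sparse}, the vertices have fewer
than $7n$ nonzero coordinates in total. Each is specified by a vertex, an axis, and a
value, so there are at most $(2dn^2+1)^{7n}$ choices for the positions. There are at most
$(2d+1)^{2dn}$ tables. By Lemma~\ref{lem:decode}, at most $n^{14n+o(n)}$ of our graphs
have one-bend drawings, which is not all of them.
\end{proof}

\section{Conclusions}

The degree that can be guaranteed in $d$-dimensional orthogonal drawings is bounded with
one bend per edge, grows as $\sqrt d$ with two, is within one of the maximum $2d$ with
three, and equals $2d$ with four. In particular, a positive solution of the
three-dimensional 2-bend problem could not extend to all dimensions. We leave several
questions unresolved:
\begin{itemize}
\item What is the smallest $d\ge3$ for which $\Delta_2(d)<2d$? Is it three?
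\item Is $\Delta_3(d)=2d$ for all $d\ge4$? Our construction uses the spare port at each
vertex, which allows most vertices to be placed in arbitrary columns.
\item What is the largest degree for which one bend suffices in some fixed dimension?
\item Our graphs without two-bend drawings are random and very large. Are there small or
explicit examples?
\end{itemize}

\end{document}
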